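\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Gp}{\operatorname{Gp}}

\begin{document}
\title{Garside groups, the Yang--Baxter equation and double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Chouraqui's theorem, which identifies the finite non-degenerate involutive solutions of the Yang--Baxter equation with a class of quadratic presentations of Garside monoids. Both implications come from the fact that a point stabilizer has two double cosets in the symmetric group. The proof uses no word reversing, cube condition, cycle set, brace or $I$-structure.
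\end{abstract}

\section{Introduction}
In its braid form, the quantum Yang--Baxter equation reads $S^{12}S^{23}S^{12}=S^{23}S^{12}S^{23}$. Drinfeld \cite{drinfeld} proposed to look for solutions in which $S$ is a permutation of $X\times X$, for a set $X$. Etingof, Schedler and Soloviev \cite{ess} investigated the non-degenerate involutive ones by means of their structure groups. Chouraqui \cite[Theorem 1]{chouraqui} discovered that, for finite $X$, these groups are Garside groups, and she determined which Garside presentations arise in this way. The purpose of this paper is to give a simpler proof of her theorem. The terms in its statement are defined in Sections 2.1 and 3.1.

\begin{mainthm}[Chouraqui]\label{main}
Let $X$ be a set with $n$ elements, $1\le n<\infty$.\\
$(i)$ Every non-degenerate, involutive and braided pair $(X,S)$ has a Garside group as its structure group.\\
$(ii)$ Let $R$ consist of $n(n-1)/2$ relations between words of length $2$ over $X$, with no word occurring more than once in $R$. If $\Mon\langle X\mid R\rangle$ is a Garside monoid, then $\Gp\langle X\mid R\rangle$ is the structure group of a non-degenerate, involutive and braided pair $(X,S)$.
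\end{mainthm}

Here is the idea. A solution makes the symmetric group act on words, and the orbits are the elements of the structure monoid. Every permutation is a product of adjacent transpositions in which $(1\,2)$ occurs at most once. Hence \emph{one can pass between two equivalent words while applying a relation to the first two letters at most once}. Cancellativity and the lcm of two generators can be read off from this, and the Garside structure follows. Conversely, the presentations in $(ii)$ have the property in italics because lcms exist. So an element of length $3$ is represented by at most six words, and this leads to the braid relation.

Let us compare this with earlier proofs. In \cite{chouraqui} the braid relation is split into three functional identities. Part $(i)$ is obtained by checking the cube condition, applying Dehornoy's theory of word reversing \cite{deh-garside}, and quoting right cancellativity from \cite{gv}. For $(ii)$, the three identities are computed back from the left and right cube conditions. Dehornoy \cite{deh-rc} gives a shorter treatment, which translates solutions into Rump's cycle sets \cite{rump-dec}, develops a calculus for these, and again relies on the general theory of the cube condition. Rump \cite{rump-l} places the result in the theory of right lattice-ordered groups. Another route starts from the $I$-structure, a bijection between the structure monoid and $\mathbb N^n$ constructed in \cite{gv,ess}. Once this is available, in the form of a brace or of a faithful monomial representation, $(i)$ follows quickly; see Feingesicht \cite[Section 1.4]{feingesicht}. These theories give information beyond Theorem \ref{main}, but the theorem itself needs none of them. Below, the braid relation is never written in components, and in $(i)$ it enters through a single substitution $sts=tst$. The only result quoted is Ore's theorem, which already underlies the definition of a Garside group.

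Several ingredients are borrowed. The action of the symmetric group on words appears in \cite{gv,ess}. The property in italics is the analogue of Garside's Theorem H for positive braids \cite{garside}. Proposition \ref{criterion} is an elementary relative of the criteria in \cite{deh-garside}, and its proof follows the classical pattern of \cite{garside,bs}. In $(ii)$, the definition of $S$ and the use of lcms to obtain non-degeneracy are as in \cite{chouraqui}. The idea of proving the braid relation from the dihedral orbits on $X^3$, with orbits of size four excluded by non-degeneracy, is due to Gateva-Ivanova and Van den Bergh \cite[Section 2]{gv}. They treat semigroups of skew-polynomial type and control the orbits by a cyclic condition and a global count of normal forms. What is new here, as far as we know, is the double coset argument for $(i)$ and its reversal in $(ii)$, where it bounds each orbit directly.

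Section 2 recalls Garside monoids and proves a criterion for quadratic ones. Section 3 contains the proof of $(i)$. Section 4 contains the proof of $(ii)$ and the resulting correspondence.

\section{Garside monoids}
\subsection{Divisibility and Garside elements}
We use the same definitions as \cite{chouraqui,deh-garside}. Let $M$ be a monoid. We write $u\preceq v$ if $v\in uM$, and call $u$ a \emph{left divisor} of $v$ and $v$ a \emph{right multiple} of $u$. A \emph{right lcm} $u\vee v$ is a least upper bound for $\preceq$, that is, an element such that $uM\cap vM=(u\vee v)M$. A \emph{left gcd} is a greatest lower bound. Right divisors, left lcms and right gcds are the same notions in the opposite monoid.

An \emph{atom} is an element other than $1$ that is not a product of two elements other than $1$. The monoid is \emph{atomic} if every element is a product of atoms, with a bound on the number of factors that depends only on the element. A \emph{Garside element} is an element whose left divisors and right divisors form the same set, this set being finite and generating $M$. A \emph{Garside monoid} is an atomic cancellative monoid that has a Garside element and in which any two elements have lcms and gcds on both sides.

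By Ore's theorem \cite{cp}, a cancellative monoid $\Mon\langle X\mid R\rangle$ in which any two elements have a common right multiple embeds in $\Gp\langle X\mid R\rangle$, and this group is its group of fractions. The groups obtained in this way from Garside monoids are the \emph{Garside groups}.

\subsection{Recognizing quadratic Garside monoids}
Call $M=\Mon\langle X\mid R\rangle$ \emph{quadratic} if $X$ is finite and both sides of every relation have length $2$. The elements of $X$ are called \emph{letters}. Two words are \emph{equivalent}, written $w\equiv w'$, if they represent the same element of $M$. Equivalent words have the same length, and distinct letters are inequivalent. Hence $M$ is atomic, $\preceq$ is a partial order, and every element has finitely many divisors. Reading all words backwards gives a quadratic presentation of the opposite monoid; we refer to this as \emph{symmetry}.

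\begin{prop}\label{criterion}
Let $M$ be a cancellative quadratic monoid in which any two distinct letters have a right lcm and a left lcm, both of length $2$. Then $M$ is a Garside monoid, and the right lcm of $X$ is a Garside element.
\end{prop}

\begin{proof}
Let $x\in X$ and $u,v\in M$. If $x\vee v$ exists and equals $xv'$, then left cancellativity gives
\begin{equation}\label{step}
xuM\cap vM=xuM\cap xv'M=x(uM\cap v'M).
\end{equation}
So $xu\vee v$ exists as soon as $u\vee v'$ does. We now induct twice on the length of $u$, starting from $1\vee v=v$. First let $v$ range over $X\cup\{1\}$. By hypothesis $v'$ exists and lies in $X\cup\{1\}$, so the induction shows that every element has a right lcm with every letter. Thus $v'$ exists for all $x\in X$ and $v\in M$, and the same induction, with $v$ ranging over $M$, shows that $u\vee v$ always exists. The right lcm of the finitely many common left divisors of $u$ and $v$ is their left gcd. Left lcms and right gcds exist by symmetry.

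Let $\Delta$ be the right lcm of $X$. For letters $x,y$, the element $x\vee y$ is either $x$ or $xa$ with $a\in X$, so $y\preceq x\Delta$. Hence $\Delta\preceq x\Delta$ for every letter $x$, and by induction $\Delta\preceq u\Delta$ for every $u\in M$. If $\Delta=uv$, this reads $uv\preceq u\Delta$, so $v\preceq\Delta$. Thus every right divisor of $\Delta$ is a left divisor. By cancellativity, each of these two finite sets of divisors is in bijection with the set of factorizations $\Delta=uv$. They are therefore equal, and they contain $X$.
\end{proof}

\section{Structure monoids are Garside}
\subsection{The structure monoid of a solution}
We follow the terminology of \cite{ess}. Let $X$ be finite, identify $X^k$ with the set of words of length $k$, and let $S$ be a permutation of $X^2$, written
\[
S(xy)=g_x(y)\,f_y(x).
\]
For $1\le i<k$, let $s_i$ be the permutation of $X^k$ that applies $S$ in positions $i$ and $i+1$. The pair $(X,S)$ is \emph{non-degenerate} if all the maps $g_x,f_x\colon X\to X$ are bijective, \emph{involutive} if $S^2=1$, and \emph{braided} if $s_1s_2s_1=s_2s_1s_2$ on $X^3$. Its \emph{structure monoid} $M$ and \emph{structure group} $G$ have generators $X$ and relations $w=S(w)$ for $w\in X^2$. Thus the classes of equivalent words in $X^k$ are the orbits of $\langle s_1,\dots,s_{k-1}\rangle$.

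Reading words backwards exchanges the maps $f$ and $g$, and exchanges $s_1$ and $s_2$ on $X^3$. So each of the three properties is preserved by symmetry.

\begin{lem}\label{fixed}
Assume $(X,S)$ is non-degenerate and involutive. If $g_x(a)=x$, then $S(xa)=xa$.
\end{lem}

\begin{proof}
Write $S(xa)=xb$. Then $S(xb)=xa$, so $g_x(b)=x=g_x(a)$ and $b=a$.
\end{proof}

\subsection{The Garside structure}
The following statement contains Theorem \ref{main}$(i)$, and also \cite[Theorem 2$(i)$]{chouraqui}.

\begin{thm}\label{direct}
Assume $(X,S)$ is non-degenerate, involutive and braided. Then $M$ is a Garside monoid, the right lcm of $X$ is a Garside element, and $G$ is a Garside group.
\end{thm}

We need the double coset decomposition of the symmetric group. For completeness we derive it from the relations between the $s_i$. Fix $k\ge2$, and put $W_i=\langle s_i,\dots,s_{k-1}\rangle$ for $1\le i<k$ and $W_k=\{1\}$.

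\begin{lem}\label{cosets}
If $(X,S)$ is involutive and braided, then $W_i=W_{i+1}\cup W_{i+1}s_iW_{i+1}$ for $1\le i<k$.
\end{lem}

\begin{proof}
We use descending induction on $i$. The case $i=k-1$ holds because $s_{k-1}^2=1$. For $i<k-1$, put $s=s_i$, $t=s_{i+1}$, $P=W_{i+1}$ and $Q=W_{i+2}$, so that $P=Q\cup QtQ$. The elements of $Q$ commute with $s$, as they act on other positions. Therefore
\[
sPs=Q\cup Q\,sts\,Q=Q\cup Q\,tst\,Q\subseteq P\cup PsP.
\]
It follows that $P\cup PsP$ is closed under multiplication. It contains the involutions that generate $W_i$, so it equals $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $xu\equiv yv$, where $x,y$ are letters and $u,v$ are words. An element of $W_2$ keeps the first letter of a word and replaces the rest by an equivalent word. Since $W_1=W_2\cup W_2s_1W_2$, one of the following holds (the first, if $u$ and $v$ are empty):
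\begin{itemize}
\item[(a)] $x=y$ and $u\equiv v$;
\item[(b)] $u\equiv aw$ and $v\equiv bw$, for a word $w$ and letters $a,b$ with $S(xa)=yb$.
\end{itemize}
If $x=y$, then in case (b) we have $a=b$ by Lemma \ref{fixed}. So $u\equiv v$ in both cases, and $M$ is left cancellative.

If $x\ne y$, then (b) holds, with $a=g_x^{-1}(y)$. So every common right multiple of $x$ and $y$ is a right multiple of $x\,g_x^{-1}(y)$. This word is itself a common right multiple, since its image under $S$ begins with $y$. Hence $x\vee y$ exists and has length $2$.

By symmetry, $M$ is right cancellative and distinct letters have a left lcm of length $2$. Proposition \ref{criterion} now applies, and $G$ is the group of fractions of $M$.
\end{proof}

\section{From Garside presentations to solutions}
In this section $M=\Mon\langle X\mid R\rangle$ is a Garside monoid presented as in Theorem \ref{main}$(ii)$. Let $S\colon X^2\to X^2$ exchange the two sides of each relation and fix all other words. Since no word occurs twice in $R$, this is a well-defined involution. Its structure monoid is $M$, its structure group is $\Gp\langle X\mid R\rangle$, and the class of a word $w$ of length $2$ is $\{w,S(w)\}$. So Theorem \ref{main}$(ii)$ reduces to the following.

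\begin{thm}\label{converse}
The pair $(X,S)$ is non-degenerate and braided.
\end{thm}

\subsection{Proof of Theorem \ref{converse}}
The hypotheses on $M$ and $R$ are preserved by symmetry. We begin with the words of length $2$.

\begin{lem}\label{two}
For distinct letters $x,y$, there is exactly one relation in $R$ whose sides begin with $x$ and $y$, and these sides represent $x\vee y$. Moreover, $(X,S)$ is non-degenerate.
\end{lem}

\begin{proof}
Let $xa=yb$ be a relation. Then $x\ne y$, since otherwise cancellation gives $a=b$ and a word occurs twice. The element $x\vee y$ has length at least $2$ and left divides $xa$, so it equals $xa$. Distinct relations represent distinct elements, so they have distinct pairs $\{x,y\}$ of first letters. There are $n(n-1)/2$ relations, hence every pair occurs exactly once.

Now fix $x$. Exactly $n-1$ words $xa$ occur in $R$, and for these $g_x(a)$ runs through the letters other than $x$. The remaining word $xa$ is fixed by $S$, so there $g_x(a)=x$. Thus $g_x$ is bijective, and so is $f_x$ by symmetry.
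\end{proof}

Next we recover the double coset decomposition on each class of words of length $3$.

\begin{lem}\label{three}
Every word equivalent to $w\in X^3$ is one of
\[
w,\quad s_2w,\quad s_1w,\quad s_2s_1w,\quad s_1s_2w,\quad s_2s_1s_2w.
\]
In particular, a class in $X^3$ has at most six words, and it has at most three if one of its words is fixed by $s_1$ or by $s_2$.
\end{lem}

\begin{proof}
Let $w'\equiv w$. If $w$ and $w'$ have the same first letter, cancelling it leaves equivalent words of length $2$, so $w'\in\{w,s_2w\}$.

Otherwise let $x$ and $y$ be the first letters of $w$ and $w'$, and let $xa=yb$ be the relation that represents $x\vee y$. Then $w\equiv w'\equiv xaz$ for some letter $z$, and $s_1(xaz)=ybz$. By the first case, $xaz\in\{w,s_2w\}$ and $w'\in\{ybz,s_2(ybz)\}$. This gives the list.

If $s_2w=w$, the list reduces to $w$, $s_1w$, $s_2s_1w$. The case $s_1w=w$ follows by symmetry.
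\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Non-degeneracy was proved in Lemma \ref{two}. Since $s_1$ and $s_2$ are involutions, it remains to show that the permutation $r=s_1s_2$ of $X^3$ satisfies $r^3=1$.

\emph{Every cycle of $r$ has length at most $3$.} A cycle lies in a class $C$, which is an orbit of $\langle s_1,s_2\rangle$. If $s_1$ or $s_2$ fixes a word of $C$, then $|C|\le3$ by Lemma \ref{three}. Otherwise, joining each $w\in C$ to $s_1w$ and to $s_2w$ makes $C$ a polygon whose edges alternate between $s_1$ and $s_2$. It has $2m$ vertices, with $1\le m\le3$ by Lemma \ref{three}. Applying $s_2$ and $s_1$ in turn walks around the polygon, so $r^m$ is the identity on $C$.

\emph{No cycle of $r$ has length $2$.} Let $w=xyz$ satisfy $r^2w=w$, that is, $s_1s_2w=s_2s_1w$. The first letters of these two words are $g_x(g_y(z))$ and $g_x(y)$. Hence $g_y(z)=y$, and $s_2w=w$ by Lemma \ref{fixed}. By symmetry, comparing last letters gives $s_1w=w$. So $rw=w$.

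All cycles of $r$ therefore have length $1$ or $3$, and $r^3=1$.
\end{proof}

\begin{ex}
Consider $\Mon\langle x,y,z\mid xx=yz,\ yy=zx,\ zz=xy\rangle$, from \cite[Section 5]{chouraqui}. Its $27$ words of length $3$ form three classes with one word, such as $\{xzy\}$, six classes with three words, such as $\{xxz,yzz,yxy\}$, and the hexagon $xxx$, $yzx$, $yyy$, $zxy$, $zzz$, $xyz$. The hexagon represents the Garside element $x\vee y\vee z$.
\end{ex}

\subsection{The correspondence between solutions and presentations}
Let $(X,S)$ be non-degenerate, involutive and braided. By Lemma \ref{fixed}, the words fixed by $S$ are the $n$ words $x\,g_x^{-1}(x)$. The other words of length $2$ form $n(n-1)/2$ disjoint pairs $\{w,S(w)\}$. Taken as relations, these pairs present a Garside monoid by Theorem \ref{direct}, so they satisfy the hypotheses of Theorem \ref{main}$(ii)$.

An involution of $X^2$ is determined by its two-element orbits. Hence, when relations are regarded as unordered pairs of words, this construction is inverse to the one at the beginning of the section. Both commute with renaming the letters. Isomorphism classes of finite non-degenerate, involutive and braided pairs therefore correspond bijectively to the Garside presentations of Theorem \ref{main}$(ii)$, taken up to renaming of the generators.

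\begin{thebibliography}{99}

\bibitem{bs} E. Brieskorn, K. Saito, Artin-Gruppen und Coxeter-Gruppen, Invent. Math. \emph{17} (1972) 245--271.

\bibitem{chouraqui} F. Chouraqui, Garside groups and Yang--Baxter equation, Comm. Algebra \emph{38} (2010) 4441--4460; arXiv:0912.4827.

\bibitem{cp} A.H. Clifford, G.B. Preston, The algebraic theory of semigroups, vol. 1, AMS Surveys \emph{7} (1961).

\bibitem{deh-garside} P. Dehornoy, Groupes de Garside, Ann. Sci. \'Ec. Norm. Sup. \emph{35} (2002) 267--306.

\bibitem{deh-rc} P. Dehornoy, Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs, Adv. Math. \emph{282} (2015) 93--127; arXiv:1403.3019.

\bibitem{drinfeld} V.G. Drinfeld, On some unsolved problems in quantum group theory, Lecture Notes in Math. \emph{1510} (1992) 1--8.

\bibitem{ess} P. Etingof, T. Schedler, A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, Duke Math. J. \emph{100} (1999) 169--209.

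\bibitem{feingesicht} E. Feingesicht, Dehornoy's class and Sylows for set-theoretical solutions of the Yang--Baxter equation, arXiv:2302.02652.

\bibitem{garside} F.A. Garside, The braid group and other groups, Quart. J. Math. Oxford \emph{20} (1969) 235--254.

\bibitem{gv} T. Gateva-Ivanova, M. Van den Bergh, Semigroups of $I$-type, J. Algebra \emph{206} (1998) 97--112; arXiv:math/0308071.

\bibitem{rump-dec} W. Rump, A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation, Adv. Math. \emph{193} (2005) 40--55.

\bibitem{rump-l} W. Rump, Right $l$-groups, geometric Garside groups, and solutions of the quantum Yang--Baxter equation, J. Algebra \emph{439} (2015) 470--510.

\end{thebibliography}
\end{document}
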